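\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gid}{\mathbf{e}}

\begin{document}
\title[An elementary proof of the spectral gap theorem for $G\wr S_n$]{An elementary proof of the Aldous-type spectral gap theorem for the complete monomial group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. Ghosh proved that a random walk on $G\wr S_n$ driven by transpositions and by symmetric updates of single coordinates has the same spectral gap as the walk it induces on $G\times\{1,\dots,n\}$. We give a short proof that uses only linear algebra and allows each coordinate its own update rates. The passage from $S_n$ to $G\wr S_n$ is an induction, free of computation, on the number of particles that carry an element of $G$. We also prove the case of $S_n$, including the octopus inequality, for which we need neither characters nor explicit matrices.
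\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Put one labelled marble on each vertex of a weighted graph on $[n]:=\{1,\dots,n\}$, and swap the marbles at $u$ and $v$ at rate $x_{u,v}=x_{v,u}\geq0$. This Markov chain on $S_n$ is the \emph{interchange process}. Aldous conjectured that its spectral gap equals that of the random walk traced by one marble. Caputo, Liggett and Richthammer \cite{CLR} proved the conjecture by an induction whose hard step is the \emph{octopus inequality}.

Cesi \cite{Cesi} extended their theorem to marbles with two orientations, and Ghosh \cite{Ghosh} to marbles whose orientations form an arbitrary finite group. We use the following slightly more general version of Ghosh's model.

\begin{defn}[Oriented interchange process]\label{def:OIP}
Let $G$ be a finite group, and fix rates $\beta_{w,g}=\beta_{w,g^{-1}}\geq0$ for $w\in[n]$ and $g\in G$. Each marble carries an orientation in $G$. The marbles at $u$ and $v$ trade places at rate $x_{u,v}$ and keep their orientations. At rate $\beta_{w,g}$, the orientation $h$ of the marble at $w$ is replaced by $gh$.

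The orientation and position of one marble form a Markov chain on $G\times[n]$, the \emph{one-marble walk}. It jumps from $(h,v)$ to $(h,u)$ at rate $x_{u,v}$, and from $(h,v)$ to $(gh,v)$ at rate $\beta_{v,g}$.
\end{defn}

\begin{thm}\label{thm:main}
The oriented interchange process and the one-marble walk have the same spectral gap.
\end{thm}

The main theorem of \cite{Ghosh} (Theorem 1.1 there) is the case in which the graph is connected and $\beta_{w,g}=y_w\alpha_g$, where $y_w>0$, $\alpha_g=\alpha_{g^{-1}}\geq 0$, and $\{g:\alpha_g>0\}$ generates $G$. In that paper the one-marble walk on $G\times[n]$ is called the lamplighter random walk with $G$-valued lamps.

To state the theorem in terms of groups, recall that $G\wr S_n$ is the set $G^n\times S_n$ with the product
\[(g_1,\dots,g_n;\pi)(g'_1,\dots,g'_n;\sigma)=(g_1g'_{\pi^{-1}(1)},\dots,g_ng'_{\pi^{-1}(n)};\pi\sigma).\]
It acts on $G\times[n]$ by $(g_1,\dots,g_n;\pi)\cdot(h,i)=(g_{\pi(i)}h,\pi(i))$. Let $(u,v)_G$ be the transposition $(u,v)$ viewed in $G\wr S_n$, and let $(g)^{(w)}\in G^n$ have $g$ in coordinate $w$ and the identity $\Gid$ elsewhere. Read $(g_1,\dots,g_n;\pi)$ as the configuration in which marble $i$ has position $\pi(i)$ and orientation $h_i:=g_{\pi(i)}$. The moves in Definition \ref{def:OIP} are then left multiplications by $(u,v)_G$ and $(g)^{(w)}$. So the theorem says that \emph{the group algebra element
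\[\sum_{u<v}x_{u,v}\big(\mathbf 1-(u,v)_G\big)+\sum_{w,g}\beta_{w,g}\big(\mathbf 1-(g)^{(w)}\big)\]
has the same spectral gap on $G\wr S_n$ as on $G\times[n]$}. Inversion carries the left walk to the right walk, so the theorem covers right multiplication too.

The proof in \cite{Ghosh} uses the irreducible representations of $G\wr S_n$, their branching rule and Gelfand--Tsetlin bases, a character computation, an explicit diagonalisation for $n=2$, and eigenvalue interlacing. It quotes the octopus inequality. Among later works, Alon and Ghosh \cite{AG} (for $|G|=2$) and Zhu \cite{Zhu} allow updates of several coordinates at once. Zhu uses the theorem of \cite{CLR} to reduce the gap to those of two chains, on $[n]$ and on $G^n$. Levhari and Puder \cite{LP} treat a different family of walks on $G\wr S_n$.

We orient the marbles one at a time. Given the theorem of \cite{CLR}, the whole proof consists of the two observations in Section \ref{sec:prelim} and the short induction in Subsection \ref{subsec:oriented}. Since Theorem \ref{thm:main} contains the theorem of \cite{CLR} as the case $|G|=1$, we prove that as well, and so quote no result beyond basic linear algebra.

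Several ideas are borrowed. The proof of Theorem \ref{thm:Aldous} is that of \cite{CLR}. It extends the induction of Handjani and Jungreis \cite{HJ}, and its reduction to an inequality was found independently by Dieker \cite{Dieker}. The plan of squaring the octopus operator and reducing to four and five points also comes from \cite{CLR}, and we use it in the group algebra form due to Cesi \cite{Cesi-octopus}. The five-point inequality is proved by matrix computations in \cite{CLR}, by characters in \cite{Cesi-octopus}, and by the branching rule in \cite{Zhu-octopus}. Discarding the orientation terms on functions that average to zero over $S_n$, as we do in the first step of our induction, appears in \cite[Proposition 3.2]{Zhu}. What we add is the induction on the number of oriented marbles, and a direct derivation of the five-point inequality from one relation (Lemma \ref{lem:five}).

\emph{Section \ref{sec:prelim} fixes the notation and records the two observations. Section \ref{sec:octopus} proves the octopus inequality, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:example} gives an example that needs vertex-dependent rates.}

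\section{Notation and preliminaries}\label{sec:prelim}
The two chains in Theorem \ref{thm:main} coincide when $n=1$, so we assume $n\geq2$.

\subsection{Laplacians and the spectral gap}
Functions on a finite set $\Omega$ are real valued, and $\langle f,f'\rangle:=\sum_\omega f(\omega)f'(\omega)$. We call $f$ \emph{centred} if its values sum to zero. We write $I$ for the identity operator, and $A\succeq B$ if $A-B$ is positive semidefinite.

A chain with symmetric jump rates $r(\omega,\omega')$ has the \emph{Laplacian}
\[(Af)(\omega):=\sum_{\omega'}r(\omega,\omega')\big(f(\omega)-f(\omega')\big).\]
It is self-adjoint, and $\langle f,Af\rangle=\frac12\sum_{\omega,\omega'} r(\omega,\omega')(f(\omega)-f(\omega'))^2\geq0$. The \emph{spectral gap} $\gap(A)$ is the least eigenvalue of $A$ on centred functions, or equivalently the minimum of $\langle f,Af\rangle$ over centred unit vectors. For an irreducible chain, as in \cite{Ghosh}, this is the least positive eigenvalue. We do not need irreducibility.

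\subsection{Factors and blocks}
Let $A$ and $A'$ be Laplacians on $\Omega$ and $\Omega'$. We call $A'$ a \emph{factor} of $A$ via $p:\Omega\to\Omega'$ if all fibres of $p$ have the same size and $A(\phi\circ p)=(A'\phi)\circ p$ for every function $\phi$ on $\Omega'$.

\begin{lem}\label{lem:factor}
If $A'$ is a factor of $A$ via $p$, then $\gap(A)\leq\gap(A')$. Moreover, a centred eigenfunction $f$ of $A$ with eigenvalue $\mu<\gap(A')$ sums to zero on every fibre of $p$.
\end{lem}
\begin{proof}
If $\phi$ is a centred eigenfunction of $A'$, then $\phi\circ p$ is a centred eigenfunction of $A$ with the same eigenvalue. This gives the first claim. For the second, put $\bar f(z):=\sum_{p(\omega)=z}f(\omega)$. For every $\phi$,
\[\langle \bar f,A'\phi\rangle=\langle f,A(\phi\circ p)\rangle=\mu\langle f,\phi\circ p\rangle=\mu\langle\bar f,\phi\rangle.\]
Thus $A'\bar f=\mu\bar f$. As $\bar f$ is centred and $\mu<\gap(A')$, we get $\bar f=0$.
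\end{proof}

The second observation is as follows. Suppose that $\Omega$ is split into blocks, that the chain with Laplacian $B$ never jumps between blocks, and that its gap on each block is at least $\lambda$. Summing over the blocks gives
\begin{equation}\label{eq:blocks}
\langle f,Bf\rangle\geq\lambda\|f\|^2\quad\text{whenever $f$ sums to zero on every block.}
\end{equation}

\section{The octopus inequality}\label{sec:octopus}
We regard $\sigma\in S_n$ as the orthogonal operator $(\sigma f)(\pi):=f(\sigma^{-1}\pi)$ on $\R^{S_n}$. The average of the elements of a subgroup is then an orthogonal projection.

In this section $T$ always denotes a three-element subset of $[n]$, and $Q$ a four-element subset. Empty sums are zero. Let $C_T$ be the sum of the two $3$-cycles on $T$. Let $V_Q$ be the sum of the Klein four-group on $Q$, that is, of $I$ and the three double transpositions of $Q$. Define
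\[P_Q:=\frac1{12}\Big(2V_Q-\sum_{T\subset Q}C_T\Big).\]
The Klein group is normal in the alternating group on $Q$, and its two other cosets consist of the eight $3$-cycles. For any $T\subset Q$, the two $3$-cycles on $T$ represent these two cosets. Hence $V_QC_T=C_TV_Q=\sum_{T'\subset Q}C_{T'}$, and
\begin{equation}\label{eq:factorise}
P_Q=\tfrac14V_Q\Big(I-\tfrac13(I+C_T)\Big)\quad\text{for every }T\subset Q.
\end{equation}
Here $\frac14V_Q$ and $\frac13(I+C_T)$ are commuting orthogonal projections. Therefore $P_Q$ is an orthogonal projection, and
\begin{equation}\label{eq:relation}
(I+C_T)P_Q=0\quad\text{for every }T\subset Q.
\end{equation}

\begin{lem}\label{lem:five}
If $Q\subseteq[n-1]$, then $R:=\sum_{T\subset Q}P_{T\cup\{n\}}$ satisfies $R\succeq P_Q$.
\end{lem}
\begin{proof}
For $T\subset Q$, apply \eqref{eq:factorise} to $T\subset T\cup\{n\}$ and then use \eqref{eq:relation}. This gives $P_{T\cup\{n\}}P_Q=\frac14V_{T\cup\{n\}}P_Q$. Sum over the four sets $T$, and group the double transpositions by the point $a$ that they exchange with $n$:
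\[RP_Q=P_Q+\frac14\sum_{a\in Q}(a,n)\,Z_aP_Q,\]
where $Z_a$ is the sum of the three transpositions of $Q\setminus\{a\}$. If $\tau$ is one of these three, then $Z_a=\tau(I+C_{Q\setminus\{a\}})$, so $Z_aP_Q=0$ by \eqref{eq:relation}. Thus $RP_Q=P_Q$, and taking adjoints gives $P_QR=P_Q$. Since $R\succeq0$,
\[R-P_Q=(I-P_Q)R(I-P_Q)\succeq0.\qedhere\]
\end{proof}

\begin{thm}[Octopus inequality, \cite{CLR}]\label{thm:octopus}
Let $c_1,\dots,c_{n-1}\geq0$ and $c:=c_1+\dots+c_{n-1}$. Then
\[c\sum_{u<n}c_u\big(I-(u,n)\big)\succeq\sum_{u<v<n}c_uc_v\big(I-(u,v)\big).\]
\end{thm}
\begin{proof}
Put $c_n:=-c$, so that $\sum_{u\leq n}c_u=0$, and write $c_U:=\prod_{u\in U}c_u$ for $U\subseteq[n]$. Set
\[X:=\sum_{u<v\leq n}c_uc_v\,(u,v),\qquad s:=\sum_{u<v\leq n}c_uc_v=-\frac12\sum_{u\leq n}c_u^2\leq0.\]
The claim is that $X\succeq sI$. As $X$ is self-adjoint and $s\leq0$, it suffices to prove $X^2\preceq s^2I$.

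Two transpositions are equal, share one point, or are disjoint. Expanding accordingly,
\[X^2=\sum_{u<v}c_u^2c_v^2\,I+\sum_Tc_T\Big(\sum_{u\in T}c_u\Big)C_T+2\sum_Qc_Q(V_Q-I).\]
Since $\sum_{u\in T}c_u=-\sum_{w\notin T}c_w$, the middle term equals $-\sum_Qc_Q\sum_{T\subset Q}C_T$. So $X^2-12\sum_Qc_QP_Q$ is a multiple of $I$. On constant functions, $X$ acts as $s$ and each $P_Q$ as $0$. Hence
\begin{equation}\label{eq:square}
X^2=s^2I+12\sum_Qc_QP_Q.
\end{equation}
Using first $c\geq\sum_{w\in[n-1]\setminus T}c_w$ and then Lemma \ref{lem:five}, we obtain
\[-\sum_{Q\ni n}c_QP_Q=\sum_{T\not\ni n}c\,c_TP_{T\cup\{n\}}\succeq\sum_{Q\not\ni n}c_Q\sum_{T\subset Q}P_{T\cup\{n\}}\succeq\sum_{Q\not\ni n}c_QP_Q.\]
Thus $\sum_Qc_QP_Q\preceq0$, and \eqref{eq:square} gives $X^2\preceq s^2I$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Marbles without orientation}
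The interchange process has the Laplacian
\[\Delta_0:=\sum_{u<v}x_{u,v}\big(I-(u,v)\big)\]
on $S_n$. Let $L$ be the Laplacian of the walk on $[n]$ with rates $x_{u,v}$. For each marble $i$, it is a factor of $\Delta_0$ via $\pi\mapsto\pi(i)$.

\begin{thm}[\cite{CLR}]\label{thm:Aldous}
$\gap(\Delta_0)\geq\gap(L)$.
\end{thm}
\begin{proof}
We use induction on $n$. For $n=2$ the two chains are the same, so let $n\geq3$. Put $c_u:=x_{u,n}$ and $c:=\sum_{u<n}c_u$. If $c=0$, then $\gap(L)=0$ and there is nothing to prove. Otherwise, let $\Delta_0'$ and $L'$ be the Laplacians on $S_{n-1}$ and $[n-1]$ defined by the rates
\[x'_{u,v}:=x_{u,v}+c_uc_v/c,\qquad u<v<n.\]

We first check that $\gap(L')\geq\gap(L)$. Take a centred unit vector $\phi$ on $[n-1]$ attaining $\gap(L')$, and extend it by $\phi(n):=c^{-1}\sum_{u<n}c_u\phi(u)$. The variance identity
\[\sum_{u<n}c_u\big(\phi(u)-\phi(n)\big)^2=\frac1c\sum_{u<v<n}c_uc_v\big(\phi(u)-\phi(v)\big)^2\]
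shows that $\langle\phi,L\phi\rangle=\gap(L')$. If $m$ is the mean of $\phi$ on $[n]$, then $\|\phi-m\|^2\geq\sum_{u<n}(\phi(u)-m)^2\geq1$. Hence
\[\gap(L')=\langle\phi-m,L(\phi-m)\rangle\geq\gap(L).\]

Now suppose that $f$ is a centred unit eigenfunction of $\Delta_0$ with eigenvalue $\mu<\gap(L)$. By Lemma \ref{lem:factor}, $f$ sums to zero on each of the $n$ blocks $\{\pi:\pi(i)=n\}$. These blocks are the cosets $S_{n-1}\pi$, and
\[B:=\sum_{u<v<n}x'_{u,v}\big(I-(u,v)\big)\]
acts on each of them as a copy of $\Delta_0'$. Theorem \ref{thm:octopus} says that $\Delta_0\succeq B$. By \eqref{eq:blocks} and the induction hypothesis,
\[\mu=\langle f,\Delta_0f\rangle\geq\langle f,Bf\rangle\geq\gap(\Delta_0')\geq\gap(L')\geq\gap(L),\]
a contradiction.
\end{proof}

\subsection{Orienting the marbles one at a time}\label{subsec:oriented}
For $1\leq k\leq n$, consider the process in which only the marbles $1,\dots,k$ carry orientations. Its states are $(h_1,\dots,h_k;\pi)\in G^k\times S_n$, where marble $i$ is at $\pi(i)$. Its Laplacian is
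\[\Delta_k:=\Delta_0+K_1+\dots+K_k,\]
where $\Delta_0$ acts on the variable $\pi$, and $K_i$ is the Laplacian of the moves $h_i\mapsto gh_i$, made at rates $\beta_{\pi(i),g}$. These rates are symmetric, so $K_i\succeq0$. The oriented interchange process has Laplacian $\Delta_n$.

Let $\Lambda$ be the Laplacian of the one-marble walk. The definitions give three factors:
\begin{itemize}
\item $\Delta_{k-1}$ is a factor of $\Delta_k$, by forgetting $h_k$;
\item $\Lambda$ is a factor of $\Delta_1$, via $(h_1;\pi)\mapsto(h_1,\pi(1))$;
\item $L$ is a factor of $\Lambda$, via $(h,v)\mapsto v$.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Put $\lambda:=\gap(\Lambda)$. Lemma \ref{lem:factor} gives $\gap(\Delta_n)\leq\lambda\leq\gap(L)$. We prove that $\gap(\Delta_k)\geq\lambda$ for $1\leq k\leq n$, by induction on $k$. Suppose that $f$ is a centred unit eigenfunction of $\Delta_k$ with eigenvalue $\mu<\lambda$.

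Let $k=1$. Lemma \ref{lem:factor}, applied to the factor $\Lambda$, shows that $f$ sums to zero when $h_1$ and $\pi(1)$ are fixed. Hence it sums to zero on each block on which $h_1$ is fixed. By \eqref{eq:blocks} and Theorem \ref{thm:Aldous},
\[\mu=\langle f,\Delta_1f\rangle\geq\langle f,\Delta_0f\rangle\geq\gap(L)\geq\lambda,\]
a contradiction.

Let $k\geq2$. We know that $\gap(\Delta_{k-1})\geq\lambda$, so Lemma \ref{lem:factor} shows that $f$ sums to zero over $h_k$ when all other variables are fixed. Hence it sums to zero on each block on which $h_1,\dots,h_{k-1}$ are fixed. On such a block, $\Delta_0+K_k$ is the Laplacian of the process in which only marble $k$ is oriented. Exchanging the labels $1$ and $k$ identifies it with $\Delta_1$. By \eqref{eq:blocks} and the case $k=1$,
\[\mu=\langle f,\Delta_kf\rangle\geq\langle f,(\Delta_0+K_k)f\rangle\geq\gap(\Delta_1)\geq\lambda,\]
again a contradiction. Taking $k=n$ gives $\gap(\Delta_n)=\lambda$.
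\end{proof}

\section{Example and concluding remark}\label{sec:example}
Let $G$ be the dihedral group of order $2m$, with $m\geq2$, generated by two reflections $a$ and $b$. Take the path on $[n]$ with unit rates, put $\beta_{1,a}=\beta_{n,b}=1$, and set all other $\beta_{w,g}$ to zero. These rates are not of the form $y_w\alpha_g$. The graph of the one-marble walk consists of $2m$ copies of the path, joined by the edges $(h,1)\sim(ah,1)$ and $(h,n)\sim(bh,n)$. It is connected and $2$-regular, so it is a cycle of length $2mn$. By Theorem \ref{thm:main}, the walk on all $(2m)^nn!$ elements of $G\wr S_n$ has spectral gap
\[2-2\cos\frac{\pi}{mn}.\]

The induction in Subsection \ref{subsec:oriented} relies on the fact that a swap leaves every orientation unchanged. Some such hypothesis is needed: by \cite[Section 5]{Ghosh}, the conclusion can fail when a swap also multiplies the two orientations by $g$ and $g^{-1}$.

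\end{document}
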